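\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}

\newcommand{\patt}[4]{%
\begin{tikzpicture}[scale=0.28,baseline=(current bounding box.center)]
  \foreach \x/\y in {#3} \fill[black!25] (\x,\y) rectangle +(1,1);
  \draw (0.01,0.01) grid (#1+0.99,#1+0.99);
  \foreach \x/\y in {#4} \draw[->] (\x+0.15,\y+0.85) -- (\x+0.85,\y+0.15);
  \foreach \y [count=\x] in {#2} \fill (\x,\y) circle (7pt);
\end{tikzpicture}}

\begin{document}

\title[Three passes through a stack]{A short proof of the description of West-3-stack-sortable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation is sorted by three passes through a stack exactly when it avoids ten particular decorated patterns. The original proof derives $29$ patterns and then reduces their number. We give a short, self-contained proof in which an extremal choice leads directly to the final ten. We also show that no finite list of mesh patterns describes these permutations.
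\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:in}

We regard a permutation as a word with distinct integer entries, and write $\id$ for the increasing word on the same entries.

Knuth~\cite{K} asked which permutations can be sorted with a \emph{stack}. We read $\pi$ from left to right and \emph{push} each entry onto the stack, after first \emph{popping} all smaller entries from the top of the stack to the output. When the input is exhausted we pop whatever remains. The stack is thus always increasing from top to bottom. The output is denoted $S(\pi)$, and $\pi$ is \emph{West-$k$-stack-sortable} if $S^k(\pi)=\id$. For instance, three passes give
\[
362451 \mapsto 324156 \mapsto 231456 \mapsto 213456,
\]
so $362451$ is not West-$3$-stack-sortable.

The sortable permutations were described by forbidden patterns for $k=1$ by Knuth and for $k=2$ by West~\cite{W}. For $k=3$ there is a list of ten patterns, found by \'Ulfarsson~\cite[Theorem~4.6]{U} and presented by Claesson and \'Ulfarsson~\cite[Theorem~3.9]{CU}. Their proof determines every way in which one of West's two patterns can arise in $S(\pi)$. This produces $29$ patterns, and a second case analysis reduces them to ten. Magn\'usson and \'Ulfarsson~\cite{MU} later gave an automated proof using a preimage algorithm. Descriptions of other kinds, for all $k$, are due to Xu~\cite{X} and to Albert, Bouvel and F\'eray~\cite{ABF}.

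In this paper we prove the same theorem, with the same ten patterns, without any intermediate list. We trace back a single, well chosen occurrence of West's second pattern, whose first two entries are adjacent in $S(\pi)$ and whose third entry is as large as possible. Between two consecutive pops the stack can only read a decreasing run of $\pi$. This run accounts for the decorations in the theorem, and the argument splits into just two cases.

Section~\ref{sec:patts} recalls the patterns we need. Section~\ref{sec:proof} contains the whole proof, which assumes no earlier result. In Section~\ref{sec:need} we show that the decorations cannot be dispensed with.

\section{Mesh patterns and decorated patterns}
\label{sec:patts}

An \emph{occurrence} of a \emph{classical pattern} $p$ in $\pi$ is a subsequence of $\pi$ whose entries have the same relative order as those of $p$. Given an occurrence, another entry of $\pi$ lies in the \emph{box} $(i,j)$ if exactly $i$ entries of the occurrence are to its left and exactly $j$ are smaller than it. For each kind of pattern, $\pi$ \emph{contains} the pattern if it has an occurrence of it, and \emph{avoids} it otherwise.

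\subsection{Mesh patterns}
In a \emph{mesh pattern}, a notion due to Br\"and\'en and Claesson~\cite{BC}, some boxes are shaded, and an occurrence must leave these boxes empty. We will use
\[
W_1=\patt{4}{2,3,4,1}{}{}\qquad
W_2=\patt{4}{3,2,4,1}{1/4}{}\qquad
W_2'=\patt{4}{3,2,4,1}{1/3,1/4}{}
\]
In $34251$ the subsequence $3251$ is an occurrence of $W_2$. It is not an occurrence of $W_2'$, because $4$ lies in the box $(1,3)$.

\subsection{Decorated patterns}
In a \emph{decorated pattern}~\cite{U} we may also require the entries in a region to avoid some pattern. The only decoration needed here is a box whose entries, if any, avoid $12$, that is, are decreasing. We draw an arrow in such a box, as in
\[
\patt{6}{3,6,2,4,5,1}{0/4,0/5,1/3,1/4,1/5,1/6,2/4,2/6}{2/5}
\]
The subsequence $382451$ is an occurrence of this pattern in $38762451$, but not in $38672451$.

\section{Finding the ten patterns}
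\label{sec:proof}

We write $x\prec y$ if $x$ precedes $y$ in $S(\pi)$. The words \emph{left}, \emph{right} and \emph{between} refer to positions in $\pi$ unless we say otherwise. The letters $a,b,\dotsc,g$ are reserved for entries with
\[
a<b<c<d<e<f<g,
\]
so that, for example, a subsequence $cbda$ is an occurrence of $3241$.

\subsection{One and two passes}

Our only tool is the following well-known rule. It goes back to West~\cite{W}, and also underlies \cite{CU} and \cite{ABF}.

\begin{lemma}\label{lem:rule}
Let $x<y$ be entries of $\pi$. Then $y\prec x$ if and only if $\pi$ has a subsequence $yzx$ with $z>y$.
\end{lemma}

\begin{proof}
If $x$ is left of $y$, then $x$ is popped before $y$ is pushed. If $x$ is right of $y$, then $y\prec x$ exactly when $y$ is popped before $x$ is pushed, and this happens exactly when an entry larger than $y$ lies between them.
\end{proof}

In particular, $S(\pi)\neq\id$ if and only if $\pi$ contains $231$, which is Knuth's theorem. The lemma also shows that deleting all entries below a given value commutes with $S$, a fact used by Defant~\cite{D21} and Zhang~\cite{Z}. Next we derive West's theorem, in both of the forms that appear in~\cite{CU}.

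\begin{lemma}[\cite{W}]\label{lem:West}
The following are equivalent.
\begin{enumerate}
\item $S^2(\pi)\neq\id$.
\item $\pi$ contains $W_1$ or $W_2'$.
\item $\pi$ contains $W_1$ or $W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Knuth's theorem, (1) says that there are entries with $b\prec c\prec a$. By Lemma~\ref{lem:rule}, $c\prec a$ means that $\pi$ has a subsequence $cda$, and $b\prec c$ means that $b$ is either left of $c$, or right of $c$ with nothing larger than $c$ between them. The two alternatives say that $bcda$ is an occurrence of $W_1$, or that $cbda$ is an occurrence of $W_2'$. So (1) and (2) are equivalent.

Clearly (2) implies (3). If an occurrence $cbda$ of $W_2$ is not an occurrence of $W_2'$, then some $x$ with $c<x<d$ lies between $c$ and $b$, and $cxda$ is an occurrence of $W_1$. So (3) implies (2).
\end{proof}

\subsection{Three passes}

These are the ten patterns of \cite{U,CU}.
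\begin{gather*}
I_1=\patt{5}{2,3,4,5,1}{}{}\qquad
I_2=\patt{5}{2,4,3,5,1}{2/4,2/5}{}\qquad
I_3=\patt{5}{3,2,4,5,1}{1/3,1/4,1/5}{}\\[1ex]
I_4=\patt{5}{4,2,3,5,1}{1/4,1/5,2/4,2/5}{}\qquad
I_5=\patt{5}{4,3,2,5,1}{1/4,1/5,2/3,2/4,2/5}{}\qquad
J=\patt{5}{3,4,2,5,1}{1/3,1/4,1/5,2/4,2/5}{}\displaybreak[0]\\[1ex]
D_1=\patt{6}{3,6,2,4,5,1}{0/4,0/5,1/3,1/4,1/5,1/6,2/4,2/6}{2/5}\qquad
D_2=\patt{6}{3,6,4,2,5,1}{0/4,0/5,1/3,1/4,1/5,1/6,2/4,2/6,3/4,3/5,3/6}{2/5}\\[1ex]
D_3=\patt{7}{7,3,6,2,4,5,1}{1/4,1/5,1/6,1/7,2/3,2/4,2/5,2/6,2/7,3/4,3/6,3/7}{3/5}\qquad
D_4=\patt{7}{7,3,6,4,2,5,1}{1/4,1/5,1/6,1/7,2/3,2/4,2/5,2/6,2/7,3/4,3/6,3/7,4/4,4/5,4/6,4/7}{3/5}
\end{gather*}
The first five correspond to $W_1$, as in \cite[Lemma~4.1]{U}.

\begin{lemma}\label{lem:I}
The permutation $S(\pi)$ contains $W_1$ if and only if $\pi$ contains one of $I_1,\dotsc,I_5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rule}, $bcda$ is a subsequence of $S(\pi)$ if and only if $b\prec c\prec d$ and $\pi$ has a subsequence $dea$. For each order of $b,c,d$ in $\pi$, the same lemma tells us when $b\prec c\prec d$.
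\begin{center}
\begin{tabular}{cll}
order & condition & pattern\\ \hline
$bcd$ & none & $I_1$\\
$bdc$ & nothing larger than $d$ between $d$ and $c$ & $I_2$\\
$cbd$ & nothing larger than $c$ between $c$ and $b$ & $I_3$\\
$dbc$ & nothing larger than $d$ between $d$ and $c$ & $I_4$\\
$dcb$ & both of the preceding two conditions & $I_5$\\
$cdb$ & impossible, since $c\prec b$ &
\end{tabular}
\end{center}
In the five possible cases $e$ is forced to lie to the right of $b$, $c$ and $d$, and the condition is the shading of the pattern named.
\end{proof}

The four decorated patterns can be treated as one. A permutation contains one of $D_1,\dotsc,D_4$ if and only if it has a subsequence $cfbdea$ or $cfdbea$ with the following properties.
\begin{enumerate}
\item[(A)] No entry between $c$ and $f$ is larger than $c$.
\item[(B)] The entries $x>d$ between $f$ and $b$ are decreasing, lie to the left of $d$, and satisfy $e<x<f$.
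\item[(C)] If some entry to the left of $c$ is larger than $d$, then the last such entry is larger than $f$.
\end{enumerate}
Indeed, (A) and (B) spell out the columns between $c$ and $b$ in the four pictures, and in each picture the shading to the left of $c$ implies (C). Conversely, if the entry in (C) exists it serves as the first entry of $D_3$ or $D_4$, and if it does not we have $D_1$ or $D_2$.

\begin{proposition}\label{prop:forward}
If $\pi$ contains one of $J,D_1,\dotsc,D_4$, then $S(\pi)$ contains $W_2$.
\end{proposition}

\begin{proof}
Take an occurrence $cdbea$ of $J$, or a subsequence satisfying (A)--(C). Lemma~\ref{lem:rule} gives $c\prec b\prec d\prec a$, where we use (B) if $d$ is left of $b$. It remains to show that no $x>d$ satisfies $c\prec x\prec b$.

Suppose there is such an $x$. Since $x\prec b$, there is a subsequence $xyb$ of $\pi$ with $y>x$. Since $c\prec x$, there is no subsequence $xyc$. So $y$ lies between $c$ and $b$. As $y>d$, this contradicts the shading in the case of $J$.

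In the other case, by (A) and (B), the entries larger than $d$ between $c$ and $b$ form a decreasing sequence starting at $f$. This sequence includes $y$, so it does not include $x$. Hence $x$ is left of $c$, and $d<x<y\leq f$. Now (C) provides a subsequence $xgc$ with $g>f$. Thus $x\prec c$, a contradiction.
\end{proof}

We now come to the main step. Looking at the entry that pops $c$ is an idea from \cite{U,CU}, and Defant's decomposition lemma~\cite{D20} likewise uses the entry that pops the top of a descent of $S(\pi)$. What we add is the choice of $b$ and $d$.

\begin{proposition}\label{prop:back}
If $S(\pi)$ contains $W_2'$, then $\pi$ contains one of $J,D_1,\dotsc,D_4$.
\end{proposition}

\begin{proof}
Let $cbda$ be an occurrence of $W_2'$ in $S(\pi)$. We may delete all entries smaller than $a$, since this commutes with $S$ and none of our patterns restricts a box in its bottom row. The entry directly after $c$ in $S(\pi)$ is then larger than $a$ and smaller than $c$. So we may choose $b$, and then $d$, such that
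\begin{enumerate}
\item[(i)] $b$ directly follows $c$ in $S(\pi)$;
\item[(ii)] $d$ is the largest entry with $b\prec d\prec a$.
\end{enumerate}

When $c$ is popped, the smaller entry $b$ cannot be beneath it on the stack, so $b$ is still in the input. Thus $c$ is popped by an input entry $t$, the first entry to the right of $c$ that is larger than $c$. By (i), the entries of $\pi$ from $t$ to $b$ are then pushed with no pop in between. They therefore form a decreasing run $R=t\dotsm b$ of consecutive entries.

First suppose that $t\prec a$. Then $\pi$ has a subsequence $tza$ with $z>t$. Since $R$ is decreasing, $z$ is right of $b$, and $ctbza$ is an occurrence of $J$.

Now suppose that $a\prec t$, so that $t$ stays on the stack until after $a$ is popped. As $b\prec d\prec a$, the entry $d$ is popped while $t$ is on the stack, so $d$ is right of $t$. As $d\prec a$, there is a subsequence $dea$ of $\pi$. The entry $e$ is pushed while $t$ is on the stack, so $e<t$, and we put $f=t$. The decreasing run $R$ cannot include both $d$ and $e$, so $e$ is right of $b$. We have found a subsequence $cfbdea$ or $cfdbea$, and we check its three properties.
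\begin{enumerate}
\item[(A)] This holds by the definition of $t$.
\item[(B)] Since $R$ is decreasing, we only need to exclude an entry $x$ of $R$ with $d<x<e$. Such an entry would have $b\prec x$, and the subsequence $xea$ would give $x\prec a$. This contradicts (ii).
\item[(C)] Let $x$ be the last entry to the left of $c$ that is larger than $d$. Nothing between $x$ and $c$ is larger than $x$, so $c\prec x$. If $x<f$, the subsequence $xfb$ would give $x\prec b$. This contradicts (i).\qedhere
\end{enumerate}
\end{proof}

\begin{example}
For $\pi=3752461$ we have $S(\pi)=3245167$. Take $c=3$, $b=2$ and $a=1$. Then $R=752$, and (ii) selects $d=5$. The proof produces the occurrence $375261$ of $D_2$. The choice $d=4$ would have given $372461$, which is not an occurrence of $D_1$ because $5$ lies in the shaded box $(2,4)$.
\end{example}

\begin{theorem}[\cite{U,CU}]\label{thm:main}
The West-$3$-stack-sortable permutations are exactly those that avoid $I_1,\dotsc,I_5$, $J$ and $D_1,\dotsc,D_4$.
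\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:West} to $S(\pi)$. If $\pi$ contains one of the ten patterns, then $S(\pi)$ contains $W_1$ or $W_2$ by Lemma~\ref{lem:I} and Proposition~\ref{prop:forward}, so $S^3(\pi)\neq\id$. If $S^3(\pi)\neq\id$, then $S(\pi)$ contains $W_1$ or $W_2'$, so $\pi$ contains one of the ten patterns by Lemma~\ref{lem:I} and Proposition~\ref{prop:back}.
\end{proof}

\section{The need for decorations}
\label{sec:need}

\'Ulfarsson~\cite{U24} reports computations suggesting that infinitely many mesh patterns would be needed in place of the list in Theorem~\ref{thm:main}. We confirm this by taking the run $R$ to be long.

\begin{proposition}
The West-$3$-stack-sortable permutations are not the avoiders of any finite set of mesh patterns.
\end{proposition}

\begin{proof}
Suppose that $P$ is such a set and that its patterns have length at most $k$. Let $n=2k+8$ and
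\[
\pi=3\,n\,(n-1)\dotsm 7\,6\,2\,4\,5\,1.
\]
This permutation contains $D_1$, so it has an occurrence of some $p$ in $P$. The occurrence is disjoint from one of the $k+1$ pairs $\{6,7\},\{8,9\},\dotsc,\{n-2,n-1\}$, say $\{i,i+1\}$. These two entries are adjacent in both position and value, so they lie in the same box. Exchanging them therefore gives a permutation $\pi'$ that still contains $p$. But $S(\pi')$ is $3\,i\,2\,4\,1$ followed by the remaining entries in increasing order. Hence $S^2(\pi')=32145\dotsm n$ and $S^3(\pi')=\id$, a contradiction.
\end{proof}

\section{Open problems}
\label{sec:op}

For every $k$, the West-$k$-stack-sortable permutations are defined by a first-order sentence~\cite{ABF}. Is there a manageable list of decorated patterns when $k=4$? Our approach would call for choices like (i) and (ii) for an occurrence in $S(\pi)$ of one of the ten patterns.

Defant~\cite{D20} counts West-$3$-stack-sortable permutations in polynomial time. The corresponding problem for four passes is open, see Zhang~\cite{Z}, and a normal form for these occurrences might be useful there as well.

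\begin{thebibliography}{ABF20}

\bibitem[ABF20]{ABF}
M.~Albert, M.~Bouvel and V.~F\'eray.
Two first-order logics of permutations.
\emph{J. Combin. Theory Ser. A}, 171:105158, 2020.

\bibitem[BC11]{BC}
P.~Br\"and\'en and A.~Claesson.
Mesh patterns and the expansion of permutation statistics as sums of permutation patterns.
\emph{Electron. J. Combin.}, 18(2):P5, 2011.

\bibitem[C\'U12]{CU}
A.~Claesson and H.~\'Ulfarsson.
Sorting and preimages of pattern classes.
\emph{DMTCS Proc.}, AR (FPSAC 2012):595--606, 2012. Numbering as in arXiv:1203.2437.

\bibitem[Def20]{D20}
C.~Defant.
Counting 3-stack-sortable permutations.
\emph{J. Combin. Theory Ser. A}, 172:105209, 2020.

\bibitem[Def21]{D21}
C.~Defant.
Fertility monotonicity and average complexity of the stack-sorting map.
\emph{European J. Combin.}, 93:103276, 2021.

\bibitem[Knu68]{K}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}.
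Addison-Wesley, 1968.

\bibitem[M\'U12]{MU}
H.~Magn\'usson and H.~\'Ulfarsson.
Algorithms for discovering and proving theorems about permutation patterns.
arXiv:1211.7110, 2012.

\bibitem[\'Ulf12]{U}
H.~\'Ulfarsson.
Describing West-3-stack-sortable permutations with permutation patterns.
\emph{S\'em. Lothar. Combin.}, 67:B67d, 2012.

\bibitem[\'Ulf24]{U24}
H.~\'Ulfarsson.
BiSC: An algorithm for discovering generalized permutation patterns.
arXiv:2411.17778, 2024.

\bibitem[Wes90]{W}
J.~West.
\emph{Permutations with forbidden subsequences, and, stack-sortable permutations}.
PhD thesis, MIT, 1990.

\bibitem[Xu02]{X}
D.~Xu.
Generalizations of two-stack-sortable permutations.
arXiv:math/0209313, 2002.

\bibitem[Zha26]{Z}
J.~Zhang.
Polynomial time enumeration of $t$-stack-sortable permutations ending in their least entry.
arXiv:2604.10779, 2026.

\end{thebibliography}

\end{document}
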